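\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\restrict}{\upharpoonright}

\title{On mutual lowness for randomness and the filter of almost everywhere dominating c.e.~degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Dobrinen and Simpson \cite{DS} isolated almost everywhere domination as the computational content of the regularity of Lebesgue measure, and they conjectured that it coincides with highness. Binns, Kjos-Hanssen, Lerman and Solomon \cite{BKLS} refuted the conjecture, even for computably enumerable (c.e.) sets, and linked the notion to relative randomness. In this article, we prove that the almost everywhere dominating c.e.~degrees, unlike the high ones, form a filter. This result is one case of a theorem about arbitrary pairs of c.e.~sets.

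Below, ``almost all'' refers to Lebesgue measure on $2^{\omega}$ and ``random'' means Martin-L\"of random. A function $f$ \textbf{dominates} $g$ if $f(n)>g(n)$ for all but finitely many $n$. Following Nies \cite{Nies}, we write $X \leq_{LR} Y$ if every set which is random relative to $Y$ is random relative to $X$. This relation is transitive and is implied by $X \leq_T Y$.

\begin{defn}[Dobrinen, Simpson]
A set $A$ is \textbf{almost everywhere (a.e.) dominating} if, for almost all $X$, each function computable from $X$ is dominated by some function computable from $A$.
\end{defn}

The forward implication in the next theorem is the link found in \cite{BKLS}. For the converse, see Kjos-Hanssen \cite{KH} and Kjos-Hanssen, Miller and Solomon \cite{KMS}.

\begin{thm}[\cite{BKLS,KH,KMS}]
\label{thm:aed}
$A$ is a.e.~dominating if and only if $0' \leq_{LR} A$.
\end{thm}

We say that $X$ is \textbf{low for random relative to} $C$ if $X \oplus C \leq_{LR} C$. Nies \cite{Nies} proved that the sets which are low for random are exactly the $K$-trivial sets, and Downey, Hirschfeldt, Nies and Stephan \cite{DHNS} proved that the latter are closed under join. These results relativize as follows.

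\begin{thm}[\cite{DHNS,Nies}, relativized]
\label{thm:join}
If $X$ and $Y$ are low for random relative to $C$, then so is $X \oplus Y$.
\end{thm}

\begin{defn}
Sets $A$ and $B$ are \textbf{mutually low}, written $A \approx B$, if each is low for random relative to the other. That is, $A \oplus B \leq_{LR} A$ and $A \oplus B \leq_{LR} B$.
\end{defn}

It follows from Theorem \ref{thm:join} that $\approx$ is an equivalence relation whose classes are closed under join (Proposition \ref{prop:classes}). In the c.e.~degrees, the class of $0$ is the ideal of $K$-trivial degrees, and the class of $0'$ consists of the a.e.~dominating degrees. Thus upper bounds within a class are well understood.

Much less has been established about lower bounds. Cholak, Greenberg and Miller \cite{CGM} built an incomplete a.e.~dominating c.e.~set, and Barmpalias and Montalb\'an \cite{BMon} built one which is half of a minimal pair. Every a.e.~dominating set is super-high \cite{BKLS,Simpson}, but there are minimal pairs of high c.e.~degrees (Lachlan \cite{Lachlan}) and of super-high ones (Ng \cite{Ng}, and independently Shore). Barmpalias \cite{Barm} showed that any two $\Delta^0_2$ sets which are not $K$-trivial have a lower bound under $\leq_{LR}$ which is not $K$-trivial. By Lachlan's example, such a bound cannot in general be a Turing lower bound. The work closest to ours is that of Downey and Greenberg \cite{DG}, who found a noncomputable c.e.~set computable from all c.e.~sets with another highness property, SJT-hardness. They record as open the question of whether two a.e.~dominating c.e.~sets always have a noncomputable common lower bound.

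Our main theorem says that mutual lowness of c.e.~sets is always explained by a common part which has all the derandomizing power of the pair.

\begin{thm}
\label{thm:main}
For c.e.~sets $A$ and $B$, the following are equivalent.
\begin{enumerate}
\item $A$ and $B$ are mutually low.
\item There is a c.e.~set $C$ such that $C \leq_T A$, $C \leq_T B$ and $A \oplus B \leq_{LR} C$.
\item There is a set $C$ such that $C \leq_T A$, $C \leq_T B$ and both $A$ and $B$ are low for random relative to $C$.
\end{enumerate}
\end{thm}

So every $\approx$-class of c.e.~degrees is directed downwards as well as upwards. For the class of $0'$, we obtain the dual of the theorem that the $K$-trivial degrees form an ideal. By a \textbf{filter} we mean a nonempty upward closed set of c.e.~degrees which contains a lower bound for any two of its members.

\begin{thm}
\label{thm:filter}
The a.e.~dominating c.e.~degrees form a filter, and this filter has no minimal element.
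\end{thm}

In Section \ref{sec:tokens}, we restate $\leq_{LR}$ in a form suited to c.e.~constructions. Section \ref{sec:bounds} contains the proof of Theorem \ref{thm:main}. It uses nested runs of one procedure, in the manner of the decanter and golden run methods of \cite{DHNS,Nies}. The problem of alternating permissions, which it has to overcome, is analyzed in \cite{DG} and handled there by box promotion. In Section \ref{sec:filter}, we derive the first half of Theorem \ref{thm:filter} and some other consequences. In Section \ref{sec:least}, we prove the second half.

For background, see Nies \cite{NiesBook}. We write $[a,b)$ for $\{x \in \omega \,|\, a \leq x < b\}$ and $\overline{S}$ for $\omega - S$. The partial computable functionals are $\Phi_e$, and $A_s$ is the part of a c.e.~set $A$ enumerated by stage $s$. A computation with use $u$ consults only the first $u$ bits of its oracle, and a computation which halts by stage $s$ has use at most $s$. If $w$ is a function with positive values, then $w(S) = \sum_{x \in S} w(x)$.

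\section{Weights and tokens}
\label{sec:tokens}

In this section, we give one lemma for proving $E \leq_{LR} C$ and one for exploiting $E \leq_{LR} A$. Both are versions of standard consequences of the next theorem; compare \cite{KMS,Simpson}. Fix a universal prefix-free oracle machine $U$, and let $K^X$ be the associated complexity relative to $X$.

\begin{thm}[Kjos-Hanssen, Miller and Solomon \cite{KMS}]
\label{thm:lk}
$X \leq_{LR} Y$ if and only if there is a constant $c$ such that $K^Y(p) \leq K^X(p)+c$ for all $p$.
\end{thm}

We also use the Kraft--Chaitin theorem: if $(l_k,p_k)$ is an $X$-computable sequence of pairs of natural numbers with $\sum_k 2^{-l_k} < \infty$, then $K^X(p_k) \leq l_k + O(1)$.

\begin{lem}
\label{lem:weights}
Let $E$ be c.e. There are a computable function $w$ from $\omega$ to the positive rationals and a coinfinite c.e.~set $P \leq_T E$, with a computable enumeration $P_s \subseteq [0,s)$, such that
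\begin{enumerate}
\item $w([0,s) - P_s) \leq 1$ for all $s$, and
\item if $C \subseteq P$ and $w(\overline{C}) < \infty$, then $E \leq_{LR} C$.
\end{enumerate}
\end{lem}

\begin{proof}
At stage $t$, collect the pairs $(\sigma,\tau)$ not collected before such that $|\sigma| \leq t$, $\tau$ is an initial segment of $E_t$, and $U^{\tau}(\sigma)$ halts by stage $t$ with use exactly $|\tau|$. List the pairs in order of collection as $(\sigma_x,\tau_x)$, and let $t_x$ be the stage at which the $x^{\text{th}}$ pair is collected. Put $w(x) = 2^{-|\sigma_x|}$. Let $P$ be the set of $x$ for which $\tau_x$ is not an initial segment of $E$, and let $P_s$ be the set of $x<s$ for which $\tau_x$ is not an initial segment of $E_{t_s}$. Because $E$ is c.e., the sets $P_s$ increase to $P$. Clearly $P \leq_T E$.

The strings $\sigma_x$ with $x \in [0,s) - P_s$ are distinct elements of the domain of $U$ with oracle $E_{t_s}$. Kraft's inequality gives Property 1.

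Every computation of $U^E$ is represented by some $x \notin P$, so $P$ is coinfinite. If $C$ is as in Property 2, apply the Kraft--Chaitin theorem relative to $C$ to the pairs $(|\sigma_x|, U^{\tau_x}(\sigma_x))$ with $x \notin C$. These include all the pairs with $x \notin P$, so $K^C \leq K^E + O(1)$. Now use Theorem \ref{thm:lk}.
\end{proof}

A \textbf{token} is a number $p$ coding a label and a positive rational $v(p)$, its \textbf{mass}. Our constructions \textbf{issue} tokens of prescribed mass, always with a label used nowhere else, and may later \textbf{withdraw} them. A token is \textbf{live} from the time it is issued until it is withdrawn. It is \textbf{permanent} if it is issued and never withdrawn.

\begin{defn}
Let $A$ be c.e. An $n$-\textbf{trace} of $p$ in $A$ at stage $s$ is a computation $U^{A_s}(\sigma) = p$ which halts by stage $s$ and satisfies $v(p) \leq 2^{n-|\sigma|}$. The trace is \textbf{correct} if $A_s$ and $A$ agree below its use.
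\end{defn}

A trace persists until $A$ changes below its use, whether or not the token is withdrawn. By Kraft's inequality, for every $s$,
\begin{equation}
\label{eq:kraft}
v(\{p \,|\, p \text{ has an $n$-trace in $A$ at stage $s$}\}) \leq 2^n .
\end{equation}

\begin{lem}
\label{lem:traces}
Let $\mathcal{C}_n$, $n \geq 1$, be constructions such that the live tokens of $\mathcal{C}_n$ have total mass at most $2^{-n}$ at the end of each stage. Suppose that the set $S$ of all their permanent tokens is c.e.~in $E$, that $A$ is c.e.~and that $E \leq_{LR} A$. Then for all sufficiently large $n$, every token in $S$ eventually has a correct $n$-trace in $A$.
\end{lem}

\begin{proof}
Any finitely many permanent tokens of $\mathcal{C}_n$ are live at a common stage, so $v(S) \leq 1$. By the Kraft--Chaitin theorem and Theorem \ref{thm:lk}, there is a constant $c$ such that $K^A(p) \leq c - \log_2 v(p)$ for all $p \in S$. Any $n \geq c$ works.
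\end{proof}

Each construction $\mathcal{C}_n$ below looks only at $n$-traces. We define and analyze all of them first, and only then use Lemma \ref{lem:traces} to select $n$.

\section{Common lower bounds}
\label{sec:bounds}

In this section, we prove Theorem \ref{thm:main}. Fix mutually low c.e.~sets $A_0$ and $A_1$, let $E = A_0 \oplus A_1$, and take $P$ and $w$ from Lemma \ref{lem:weights}. It suffices to enumerate a set $C \subseteq P$ such that $w(\overline{C}) < \infty$ and $C$ is computable from each $A_i$.

A number $x$ may enter $C$ only when both sets permit it. To arrange for permission from $A_i$, we issue tokens, wait until they have traces in $A_i$, and promise to keep $x$ out of $C$ until $A_i$ changes below the uses of these traces. We call this promise a lock. When $x$ enters $P$, we withdraw the tokens. If $A_i$ does not respond, then it is left with traces of withdrawn tokens, and (\ref{eq:kraft}) limits their mass.

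Suppose that $A_0$ responds and $A_1$ does not. Since $A_0$ must compute $C(x)$, we need a new lock on side $0$. If $A_1$ responds later, the roles are reversed, and this could go on forever. We prevent that by making each new lock twice as heavy as the lock on the other side. The cost is that our live tokens now have mass comparable to that of the withdrawn tokens which are still traced. To contradict (\ref{eq:kraft}), we need the second mass to be much larger than the first.

The remedy is to have the tokens for a lock issued by a subordinate run of the whole procedure, which is trying to build its own version of $C$. That run comes to rest with its budget spent only if it is failing, and then it has left traced withdrawn tokens of its own. The same live tokens therefore serve at every level of the nesting, while the traced withdrawn mass adds up over the levels. If the nesting is deep enough, some run does not fail.

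We turn to the formal description of $\mathcal{C}_n$. A \textbf{trace on side} $i$ means an $n$-trace in $A_i$. Every \textbf{run} has a \textbf{rank} $r \in \omega$ and a positive rational \textbf{budget} $h$. We start one run, the \textbf{root}, with rank $4^{n+2}$ and budget $2^{-n}$, and we let it act at every stage. A run of positive rank starts other runs, its \textbf{children}, and may later \textbf{cancel} them. Canceling a run cancels all of its descendants, and a canceled run never acts again. The \textbf{tokens of a run} are those issued by it or by its present or former descendants. They are all withdrawn when it is canceled. A run is \textbf{full} if the total mass of its live tokens equals its budget.

A run of rank $0$ issues one token of mass $h$ when it first acts, and does nothing else.

A run $\rho$ of rank $r>0$ enumerates a set $C_{\rho} \subseteq P$, which is initially empty. For each number $x$, it maintains at most one child \textbf{attached} to $x$ and at most one \textbf{lock} on each side. A lock is a pair $(u,H)$ where $u \in \omega$ and $H$ is a finite set of tokens, and its mass is $v(H)$. One of the locks on $x$ may be designated as the \textbf{anchor} of $x$. At stage $s$, the run acts as follows.
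\begin{enumerate}
\item Remove each lock $(u,H)$ on side $i$ such that $A_i$ has changed below $u$ since the lock was placed. Locks are removed in no other way.
\item Say that an \textbf{event} occurs at $x$ if $x \in P_s - C_{\rho}$ and $x$ has no anchor. For each such $x$, put $x$ into $C_{\rho}$ if it has no lock, and otherwise make one of its locks the anchor. Cancel every child attached to a number $y$ such that an event has just occurred at some $x \leq y$.
\item For $x \in [0,s) - C_{\rho}$, define the \textbf{demand} of $x$ by
\[
d(x) = \begin{cases} h\, w(x)/2 & \text{if } x \notin P_s, \\ 2\, v(H) & \text{if $x$ has anchor } (u,H). \end{cases}
\]
Going through these numbers in increasing order, define the \textbf{share} of $x$ by
\[
a(x) = \min \Big\{ d(x),\ h - \sum_{y<x,\ y \notin C_{\rho}} a(y) \Big\}.
\]
If $a(x)>0$ and no child is attached to $x$, attach a new child of rank $r-1$ and budget $a(x)$.
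\item Let each child act at stage $s$.
\item For each $x \in [0,s) - C_{\rho}$ and each side $i$ on which $x$ has no lock, check whether $a(x) = d(x)$, the child attached to $x$ is full, and every live token of this child has a trace on side $i$. If so, place the lock $(u,H)$ on side $i$. Here $H$ is the set of live tokens of the child, and $u$ is least such that each of them has a trace on side $i$ with use at most $u$.
\end{enumerate}
Only finitely many runs act at each stage, because ranks decrease. This completes the construction.

We record two immediate facts. First, as long as a lock on side $i$ is in place, all of its tokens have traces on side $i$. Second, the share of $x$ can change only when an event occurs at a number $\leq x$, and then the child attached to $x$ is canceled. So the budget of a child is always the current share of its number. By induction on rank, the live tokens of a run have mass at most its budget. A run of positive rank is full exactly when its shares add up to its budget and all of its children are full.

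\begin{lem}
\label{lem:Ece}
The set of permanent tokens of all the constructions $\mathcal{C}_n$ is c.e.~in $E$.
\end{lem}

\begin{proof}
Suppose that $p$ is issued at stage $t$. Using $E$, find $s \geq t$ such that $A_{0,s}$, $A_{1,s}$ and $P_s$ are correct below $t$. We show that if $p$ is live at the end of stage $s$, then it is permanent.

Let $\rho_0, \ldots, \rho_k$ be the chain of runs from the root to the run which issued $p$, with $\rho_{j+1}$ attached by $\rho_j$ to $x_j < t$. The token $p$ is withdrawn exactly when, after stage $t$, some $\rho_j$ has an event at a number $y \leq x_j$. Assume that this has not happened by the end of stage $s$, and consider such $j$ and $y$. If $y$ is in $C_{\rho_j}$ at the end of stage $t$, it has no further events. If $y \notin P_t$, then $y \notin P_s$, so $y \notin P$ and $y$ has no events. Otherwise $y$ has an anchor $(u,H)$ at the end of stage $t$, and $u \leq t$. This anchor is still in place at the end of stage $s$, so it is never removed. In each case, there is no later event at $y$.
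\end{proof}

By Lemmas \ref{lem:traces} and \ref{lem:Ece}, we can fix $n$ such that every permanent token eventually has a correct $n$-trace in $A_0$ and in $A_1$. For the rest of the section, we consider only runs of $\mathcal{C}_n$.

\begin{lem}
\label{lem:amplify}
If a run of rank $r$ and budget $h$ is full at the end of stage $s$, then its withdrawn tokens which have a trace on some side at stage $s$ have total mass at least $rh/4$. Consequently, the root is not full at the end of any stage.
\end{lem}

\begin{proof}
We use induction on $r$. There is nothing to prove if $r=0$. If $r>0$, then the present children are full and their budgets add up to $h$. They have no tokens in common, so by induction they contribute mass at least $(r-1)h/4$.

By Property 1 of Lemma \ref{lem:weights}, the numbers outside $P_s$ have total share at most $h/2$. Hence the numbers with anchors have total share at least $h/2$. Each of these shares is at most twice the mass of the anchor, so the anchors have total mass at least $h/4$.

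The tokens in the anchor of $x$ have traces at stage $s$. They belong to a child which was attached to $x$ when the lock was placed, and that child was canceled no later than the event at which the lock became the anchor. Therefore these tokens have been withdrawn, they do not belong to any present child, and they do not occur in the anchor of any other number. Adding the two contributions gives $rh/4$.

For the root, $rh/4 = 2^{n+2}$. By (\ref{eq:kraft}), the tokens with a trace on some side have mass at most $2^{n+1}$.
\end{proof}

\begin{lem}
\label{lem:events}
In a run of positive rank and budget $h$, the demand of $x$ is always at least $h\,w(x)/2$, and only finitely many events occur at $x$.
\end{lem}

\begin{proof}
The mass of a lock on $x$ equals both the demand and the share of $x$ when it is placed. The first claim follows by induction on the stage. It also follows that every lock has mass at most $h$.

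Each event at $x$ after the first is caused by the removal of the anchor. Suppose that such an event produces a new anchor, on side $i$ and of mass $g$. At that moment $x$ has no lock on side $1-i$, and until the next event its demand is $2g$. So if the next event produces an anchor, that anchor has mass $2g$. This doubling can happen only finitely often, and there are no events at $x$ once it has entered $C_{\rho}$.
\end{proof}

Call a run \textbf{settled} if it is never canceled and, from some stage on, it is full and its set of live tokens is constant. A run of rank $0$ which is never canceled is settled. The root is never canceled, and it is not settled by Lemma \ref{lem:amplify}. Among the runs which are never canceled and not settled, fix a run $\rho$ of least rank. Its rank is positive, and each of its children is either canceled or settled. Let $h$ be its budget and let $C$ be the c.e.~set $C_{\rho}$.

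By Lemma \ref{lem:events}, for each $x \notin C$ there is a stage after which $\rho$ has no events at numbers $\leq x$. From now on, $d(x)$ and $a(x)$ denote the final values of the demand and the share. If $a(x)>0$, then $x$ has a final child, and this child is settled.

\begin{lem}
\label{lem:small}
For every $x \notin C$ we have $a(x) = d(x)$. Furthermore, $w(\overline{C}) \leq 2$.
\end{lem}

\begin{proof}
Suppose that the demands of the numbers in $\overline{C} \cap [0,m)$ add up to at least $h$ for some $m$. From some stage on, the shares of these numbers add up to $h$, no larger number has a child, and the children of $\rho$ form a fixed finite family of settled runs. Then $\rho$ is settled, contrary to its choice.

Hence every such finite sum is less than $h$. It follows that $a(x) = d(x)$ for all $x \notin C$, and Lemma \ref{lem:events} gives
\[
\frac{h}{2}\, w(\overline{C}) \leq \sum_{x \notin C} d(x) \leq h. \qedhere
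\]
\end{proof}

\begin{lem}
\label{lem:reduce}
$C \leq_T A_i$ for $i = 0,1$.
\end{lem}

\begin{proof}
Let $x \notin C$. We claim that $x$ receives a lock on side $i$ which is never removed. By Lemma \ref{lem:small}, the share of $x$ eventually equals its demand. Its final child is settled, so that child is eventually always full, with a fixed finite set $H$ of live tokens. These tokens are permanent. By the choice of $n$, there is a number $u_0$ such that each of them eventually has a correct trace on side $i$ with use at most $u_0$.

Consider stages by which all of this has happened and $A_i \restrict u_0$ has stopped changing. If $x$ is ever without a lock on side $i$ in Step 5 of such a stage, it receives a lock $(u,H)$ with $u \leq u_0$, which is never removed. Otherwise, it keeps the lock which it already has. This proves the claim.

To compute $C(x)$ from $A_i$, search for a stage $s$ at the end of which either $x \in C_{\rho}$, or $x$ has a lock $(u,H)$ on side $i$ with $A_{i,s} \restrict u = A_i \restrict u$. The search halts by the claim. In the second case the lock is never removed, and so $x \notin C$, because only numbers without locks are put into $C_{\rho}$.
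\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1), and carry out the construction with $A_0 = A$ and $A_1 = B$. The set $C$ is a c.e.~subset of $P$, so $A \oplus B \leq_{LR} C$ by Lemmas \ref{lem:weights} and \ref{lem:small}. Together with Lemma \ref{lem:reduce}, this gives (2).

If $C$ is as in (2), then $A \oplus C \equiv_T A \leq_{LR} C$, and likewise for $B$. So (2) implies (3).

If $C$ is as in (3), then $A \oplus B \leq_{LR} C$ by Theorem \ref{thm:join}. Since $C$ is computable from each of $A$ and $B$, we obtain (1).
\end{proof}

\section{Directed classes and the filter}
\label{sec:filter}

In this section, we collect consequences of Theorem \ref{thm:main}. We begin with the part of the picture which follows from earlier work.

\begin{prop}
\label{prop:classes}
Mutual lowness is an equivalence relation on the Turing degrees. Each class is convex and closed under join.
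\end{prop}

\begin{proof}
The relation is clearly degree invariant, reflexive and symmetric. If $A \approx B$ and $B \approx D$, then Theorem \ref{thm:join} gives $A \oplus D \leq_{LR} B$. As $B \leq_{LR} A$ and $B \leq_{LR} D$, we have $A \approx D$. Finally, if $A \approx B$ and $A \leq_T D \leq_T A \oplus B$, then $D \leq_{LR} A$ and so $D \approx A$. This gives both convexity and closure under join.
\end{proof}

\begin{cor}
\label{cor:directed}
Any finitely many c.e.~degrees in one $\approx$-class have a c.e.~lower bound in that class. If they have an infimum in the c.e.~degrees, then it lies in that class.
\end{cor}

\begin{proof}
The set $C$ in Theorem \ref{thm:main}(2) satisfies $C \approx A$. The first statement follows by induction, and the second follows from the first by convexity.
\end{proof}

\begin{cor}
If two c.e.~sets form a minimal pair and each is $K$-trivial relative to the other, then both are $K$-trivial.
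\end{cor}

\begin{proof}
By Nies's theorem \cite{Nies}, relativized, the sets are mutually low. The set $C$ in Theorem \ref{thm:main}(3) is computable, so both sets are low for random.
\end{proof}

\begin{cor}
\label{cor:filter}
The a.e.~dominating c.e.~degrees form a filter.
\end{cor}

\begin{proof}
A c.e.~set $A$ satisfies $A \oplus 0' \equiv_T 0'$. By Theorem \ref{thm:aed}, it is a.e.~dominating if and only if $A \approx 0'$. This class is closed upwards in the c.e.~degrees, and Corollary \ref{cor:directed} applies to it.
\end{proof}

The lower bounds supplied by Corollary \ref{cor:filter} are high, so it answers the question recorded in \cite{DG} in particular. The classical example of a filter in the c.e.~degrees is the class of promptly simple, or noncappable, degrees \cite{AJSS}. Neither filter contains the other, since there are low promptly simple degrees and cappable a.e.~dominating degrees \cite{BMon}. The restriction to c.e.~degrees is needed. The forcing in \cite{CGM} avoids any countable family of nontrivial upper cones, and so it yields an a.e.~dominating set which forms a minimal pair with $0'$.

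Corollary \ref{cor:filter} also shows that a downward closed property which holds of one a.e.~dominating c.e.~degree holds of some such degree below every other. Here is an example. A c.e.~set $N$ is \textbf{noncuppable} if $N \oplus W$ is incomplete for every incomplete c.e.~set $W$.

\begin{cor}
Every a.e.~dominating c.e.~set computes a noncuppable a.e.~dominating c.e.~set.
\end{cor}

\begin{proof}
Barmpalias and Morphett \cite{BMor} constructed a noncuppable a.e.~dominating c.e.~set $N$. Take an a.e.~dominating c.e.~lower bound of $N$ and the given set.
\end{proof}

\section{No least degree}
\label{sec:least}

A least element of the filter would be a canonical c.e.~degree strictly between $0$ and $0'$. In this section, we show that there is none.

\begin{thm}
\label{thm:avoid}
For every a.e.~dominating c.e.~set $L$, there is an a.e.~dominating c.e.~set $B$ such that $L \not\leq_T B$.
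\end{thm}

Take $P$ and $w$ from Lemma \ref{lem:weights} with $E = 0'$. We enumerate $B \subseteq P$ with $w(\overline{B}) < \infty$. To make $\Phi_e(B) \neq L$, we preserve a computation which agrees with $L$ and withdraw a token whose trace in $L$ lies within the agreement. Either $L$ changes and we win, or $L$ is left with the trace. Preserving the computation keeps elements of $P$ out of $B$. We pay for nearly all of them with further traces in $L$, and for this purpose we issue a token for each number outside $B$.

In the construction $\mathcal{C}_n$, a \textbf{trace} means an $n$-trace in $L$. A \textbf{copy} of $x$ is a token of mass $2^{-n-2} w(x)$ issued for $x$. Let $M = 4^{n+1}$. By (\ref{eq:kraft}), at each stage
\begin{equation}
\label{eq:M}
\sum_x w(x) \cdot (\text{the number of copies of $x$ which have a trace}) \leq M .
\end{equation}
During stage $s$, let $R$ be the set of $x<s$ which have not yet entered $B$.

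An $e$-\textbf{attack} is a tuple $(e,a,b,u,f)$ with $e \leq a < b \leq f$. Its \textbf{start} is $a$, its \textbf{core} is $[a,b)$ and its \textbf{range} is $[a,f)$. An attack is \textbf{in force} from its launch until it is discarded, and separate launches count as separate attacks. It is \textbf{pending} until $L$ changes below $u$, and \textbf{successful} afterwards. A tuple with entries at most $s$ is \textbf{available} at stage $s$ if the following conditions hold.
\begin{enumerate}
\item[(a)] $a \notin P_s$, and $a$ has a live copy with a trace of use at most $u$.
\item[(b)] Each $x \in R \cap [a,b)$ has a copy, live or not, with a trace of use at most $u$.
\item[(c)] For the current $B$, we have $\Phi_{e,s}(B) \restrict u = L_s \restrict u$ with use at most $f$.
\item[(d)] $w(R \cap [a,f)) \leq 2^{-e}$ and $w(R \cap [b,f)) \leq w(a)/M$.
\item[(e)] No successful $e$-attack with start at most $a$ is in force.
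\end{enumerate}
At stage $s$, we act as follows.
\begin{enumerate}
\item For each $e$, discard all the successful $e$-attacks in force except for one with least start.
\item Put into $B$ each element of $P_s$ which is not in the range of an attack in force. Discard each attack such that a number below its start has entered $B$ since its launch. Repeat until nothing changes.
\item If an attack is available, launch one with least start $a$, and withdraw the live copy of $a$.
\item Call $x \in R$ \textbf{exempt} if $x \in P_s$ and $x$ is in the core of a pending attack in force. Withdraw the live copies of numbers which are exempt or in $B$. Issue a copy for each nonexempt element of $R$ which has no live copy.
\end{enumerate}

\begin{lem}
\label{lem:bound}
At the end of each stage, the nonexempt elements of $R$ have total weight at most $4$, and the exempt elements have total weight at most $M$.
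\end{lem}

\begin{proof}
By Step 2, every element of $R \cap P_s$ is in the range of an attack in force. So a nonexempt element of $R$ is outside $P_s$, or in the range of a successful attack in force, or in the part $[b,f)$ of a pending attack in force.

The numbers of the first kind have weight at most $1$. By Step 1 and (d), those of the second kind have weight at most $\sum_e 2^{-e} = 2$. Each pending attack withdrew a different copy when it was launched, and this copy still has a trace. By (\ref{eq:M}), the sum of $w(a)$ over the pending attacks in force is at most $M$. So by (d), the numbers of the third kind have weight at most $1$.

By (b), each exempt number has a copy with a trace. The second claim now follows from (\ref{eq:M}).
\end{proof}

Each number has at most one live copy, so the live tokens of $\mathcal{C}_n$ have mass at most $2^{-n}$. The set of permanent tokens of all these constructions is computable from $0'$, and $0' \leq_{LR} L$. By Lemma \ref{lem:traces}, fix $n$ such that every permanent token eventually has a correct trace. Let $B$ be the set enumerated by $\mathcal{C}_n$. Lemma \ref{lem:bound} gives $w(\overline{B}) \leq M+4$. Hence $B$ is a.e.~dominating, by Lemma \ref{lem:weights} and Theorem \ref{thm:aed}.

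\begin{lem}
\label{lem:finite}
For each $a$, only finitely many attacks with start $a$ are launched.
\end{lem}

\begin{proof}
Fix $e \leq a$ and a stage $s_0$ by the end of which $B \restrict a$ has stopped changing. After $s_0$, no attack with start at most $a$ is discarded in Step 2. If a successful $e$-attack with start at most $a$ is in force at some stage after $s_0$, then Step 1 keeps one in force at all later stages. In that case, (e) prevents further $e$-attacks with start $a$.

Otherwise, every $e$-attack with start $a$ launched after $s_0$ remains pending and in force forever. Each of them leaves a different copy of $a$ with a correct trace. By (\ref{eq:M}), there are at most $M/w(a)$ of them.
\end{proof}

\begin{lem}
\label{lem:copies}
Each $x \notin B$ has a copy which eventually has a correct trace. If $x \notin P$, then this copy can be taken to be permanent.
\end{lem}

\begin{proof}
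By Lemma \ref{lem:finite}, only finitely many attacks have start at most $x$. So $x$ is eventually always exempt or eventually never exempt. In the first case, $x \in P$ and $x$ is in the core of an attack which is pending forever. The trace given by (b) at its launch is correct. In the second case, copies of $x$ are withdrawn only finitely often. Then $x$ has a permanent copy, and the choice of $n$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avoid}]
Suppose that $\Phi_e(B) = L$. Since $P$ is coinfinite and $w(\overline{B}) < \infty$, we can choose $a \notin P$ and then $b>a$ such that
\[
a \geq e, \qquad w(\overline{B} - [0,a)) \leq 2^{-e}, \qquad w(\overline{B} - [0,b)) \leq w(a)/M .
\]
Let $u$ bound the uses of the correct traces given by Lemma \ref{lem:copies} for the elements of $\overline{B} \cap [a,b)$, using the permanent copy in the case of $a$. Let $f \geq b$ bound the use of $\Phi_e(B) \restrict u$. At all sufficiently large stages, $(e,a,b,u,f)$ satisfies (a)--(d).

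It also satisfies (e) at all sufficiently large stages. If not, then by Lemma \ref{lem:finite} some successful $e$-attack stays in force forever. The computation in (c) for that attack is then preserved while $L$ has changed, contradicting $\Phi_e(B) = L$.

Therefore, an attack with start at most $a$ is launched at every sufficiently large stage. This contradicts Lemma \ref{lem:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:filter}]
The a.e.~dominating c.e.~degrees form a filter by Corollary \ref{cor:filter}. Given an a.e.~dominating c.e.~set $L$, take $B$ from Theorem \ref{thm:avoid}, and let $C$ be an a.e.~dominating c.e.~set computable from both $L$ and $B$. Since $L \not\leq_T B$, we have $C <_T L$.
\end{proof}

Step 3 of this construction withdraws tokens without waiting for any given set to change, and so the proof applies only to the class of $0'$. We do not know whether an $\approx$-class of c.e.~degrees other than the class of $0$ can have a least element.

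\end{document}
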